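\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1:}}

\title{An elementary construction of bistable wavefronts\\
in the delayed Belousov-Zhabotinsky reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Murray's model of the Belousov-Zhabotinsky (BZ) reaction with delay,
in the bistable range $r>1$. Has\'ik, Kopfov\'a, N\'ab\v{e}lkov\'a and Trofimchuk
proved that this model has wavefronts for exactly one speed, that their profiles
are increasing and ordered, and that the speed lies in $(0,2)$. We give a short,
self-contained proof of the whole theorem. The wavefront is a limit of solutions
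on bounded intervals, which are found together with their speeds by Schauder's
theorem. The main obstacle, a non-isolated equilibrium, is removed by a single
differential inequality for a linear combination of the two profiles. The proof
uses no perturbation of the reaction terms, no parabolic theory and no invariant
manifolds.
\end{abstract}

\noindent\textbf{Key words.} Belousov-Zhabotinsky reaction, bistable wavefront,
delay, Schauder's theorem

\smallskip
\noindent\textbf{AMS subject classifications.} 35C07, 35K57, 34K10

\section{Introduction}
Planar waves in a thin layer of the Belousov-Zhabotinsky (BZ) reagent were
modelled by J.D. Murray \cite{Mur} with two reaction-diffusion equations, for the
scaled concentrations $u$ of bromous acid and $w$ of bromide ion. With equal
diffusivities, and with the delay $h\geq 0$ added by J. Wu and X. Zou \cite{WZ},
they read
$$
u_t=\Delta u+u\,(1-u-w(t-h,x)),\qquad w_t=\Delta w-buw,\qquad b>0.
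$$
If $r>0$ is the value of $w$ ahead of the wave, the substitution $w=r(1-v)$ gives
the quasi-monotone system
\begin{equation}\label{pde}
\begin{array}{l}
u_t(t,x)=\Delta u(t,x)+u(t,x)(1-r-u(t,x)+rv(t-h,x)),\\[1mm]
v_t(t,x)=\Delta v(t,x)+bu(t,x)(1-v(t,x)).
\end{array}
\end{equation}
A \emph{wavefront} of (\ref{pde}) with speed $c\in\R$ is a solution
$(u,v)=(\phi,\psi)(\nu\cdot x+ct)$, $\|\nu\|=1$, whose $C^2$ profiles
$\phi,\psi:\R\to[0,1]$ satisfy
$$
(\phi,\psi)(-\infty)=(0,0),\qquad (\phi,\psi)(+\infty)=(1,1).
$$
Neither the monotonicity of the profiles nor the sign of $c$ is assumed.

System (\ref{pde}) is monostable for $r\leq 1$, a case treated in many works, e.g.
\cite{Ma,TPTb,WZ,YW}. Experiments correspond to $r>1$, where it is bistable
\cite{TPTa}. However, every point $(0,\zeta)$ is an equilibrium, so the usual
existence theorems for bistable waves do not apply. In particular, a limit of
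approximate wavefronts might start from $(0,\zeta)$ with $\zeta>0$ instead of
$(0,0)$.

For $r>1$ and $h=0$, wavefronts were found by Y. Kanel \cite[Theorem 4]{Ka} by
shooting. For all $h\geq0$, E. Trofimchuk, M. Pinto and S. Trofimchuk
\cite{TPTa,TPTb} determined the shape of possible wavefronts and showed that at
most one speed can occur. Existence in the delayed case is due to K. Has\'ik,
J. Kopfov\'a, P. N\'ab\v{e}lkov\'a and S. Trofimchuk \cite{HKNT}. They perturb the
second equation so that the equilibria become isolated, and verify the hypotheses
of the Fang-Zhao theory of bistable semiflows \cite{FZ} with specially built
sub- and super-solutions. They then bound the speeds using Bramson's convergence
theorem, and remove the perturbation along a family of unstable manifolds. Later,
Y. Yue and C. Ou \cite{YO} studied the existence, uniqueness and speed sign of
bistable waves for more general, non-local delayed interactions, which we do not
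consider. The purpose of this note is to give an elementary proof of the main
theorem of \cite{HKNT}:

\begin{theorem}\label{main}
Let $r>1$, $b>0$ and $h\geq0$. Then system (\ref{pde}) has a wavefront for exactly
one speed $c_\star=c_\star(b,r,h)$. This speed belongs to $(0,2)$, and every
wavefront satisfies $\phi'(t)>0$, $\psi'(t)>0$ and $\phi(t)<\psi(t)$ for all
$t\in\R$.
\end{theorem}

All parts of Theorem \ref{main} are proved below, including those which
\cite{HKNT} takes from \cite{TPTa}. Beyond calculus, linear ordinary differential
equations and the Arzel\`a-Ascoli theorem, we need only Schauder's theorem
\cite[Corollary 11.2]{GT}: \emph{a continuous map of a non-empty closed convex
subset of a Banach space into itself has a fixed point if its image is relatively
compact}.

Our approach is to treat (\ref{pde}) as a flame with an ignition temperature.
Inequality (\ref{key}) below shows that the combination $z=\phi+\theta\psi$, with
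$\theta=(r-1)/(r+b)$, is not produced by the reaction as long as $\psi\leq\theta$.
This gives an exponential bound for both profiles ahead of the wave, which
survives passage to the limit and excludes the equilibria $(0,\zeta)$, $\zeta>0$.
The same inequality bounds the speed from above, and one integration of each
equation bounds it from below.

The general scheme comes from the work of H. Berestycki, B. Nicolaenko and
B. Scheurer on combustion fronts \cite{BNS}: a bounded interval, a flux condition
at its left end, and a normalisation at the origin that selects the speed. We
replace their degree argument by Schauder's theorem on a set of monotone
profiles, a setting familiar from \cite{Ma,WZ}. A truncation method was applied
to the monostable BZ system in \cite{YW}. The proofs that $c>0$ and $\phi<\psi$,
and the comparisons of $\phi'$ with $c\phi$ and of $\psi'$ with $c\psi$, follow
\cite{TPTa}. Uniqueness of the speed is proved by the sliding method \cite{BN},
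which was also used for the BZ system in \cite{TPTa}; here only one component is
slid and only the exponential rates of its tails are needed. What we add is
inequality (\ref{key}) and the speed bounds, which make the scheme of \cite{BNS}
work for (\ref{pde}) with any delay.

Section 2 constructs a wavefront. Section 3 establishes the properties of an
arbitrary wavefront and the uniqueness of the speed. Three standard facts on
scalar second order equations are proved in Appendix A.

\section{Monotone solutions of a truncated BZ system}

\subsection{Truncated BZ system: existence of monotone solutions}
The profiles of a wavefront solve the system
\begin{equation}\label{ode}
\begin{array}{l}
\phi''(t)-c\phi'(t)+\phi(t)(1-r-\phi(t)+r\psi(t-ch))=0,\\[1mm]
\psi''(t)-c\psi'(t)+b\phi(t)(1-\psi(t))=0.
\end{array}
\end{equation}
Throughout the paper, $r>1$, $b>0$, $h\geq0$ are fixed and
$$
\theta=\frac{r-1}{r+b}\in(0,1),\qquad \delta=\frac{\theta^2}{2},\qquad
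A=1+\frac rb+rh,\qquad z=\phi+\theta\psi .
$$
Suppose that $\phi,\psi$ solve (\ref{ode}) and take values in $[0,1]$, that
$c\geq0$, and that $\psi$ is nondecreasing. Since $\psi(t-ch)\leq\psi(t)$ and
$r-1-\theta b=r\theta$, we obtain
\begin{equation}\label{key}
z''-cz'=\phi\,\bigl(r-1+\phi-r\psi(t-ch)-\theta b(1-\psi)\bigr)
\ \geq\ r\phi\,(\theta-\psi).
\end{equation}

We first solve (\ref{ode}) on $I=[-L,L]$, with the convention $\psi(t)=\psi(-L)$
for $t<-L$, and with the boundary conditions
\begin{equation}\label{bc}
y'(-L)=cy(-L),\qquad y(L)=1
\end{equation}
for both $y=\phi$ and $y=\psi$. Note that then $z'(-L)=cz(-L)$.

\begin{theorem}\label{trunc}
For each $L>\ln(2/\delta)$ there are a speed $c\in[1/(4A),2\sqrt r\,]$ and
nondecreasing $C^2$ functions $\phi,\psi:I\to[0,1]$ which satisfy (\ref{ode}),
(\ref{bc}) and
\begin{equation}\label{tail}
z(0)=\delta,\qquad z(t)\leq\delta e^{ct},\quad t\in[-L,0].
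\end{equation}
\end{theorem}

\begin{proof} We divide the argument into four claims.

\claim{1} Problem (\ref{ode}), (\ref{bc}) has a nondecreasing solution with values
in $[0,1]^2$ for some $c\in[0,2\sqrt r\,]$, such that
\begin{equation}\label{alt}
z(0)\geq\delta\ \text{ if }\ c>0,\qquad z(0)\leq\delta\ \text{ if }\ c<2\sqrt r.
\end{equation}

Let $\mathcal K\subset C(I)\times C(I)\times\R$ be the closed convex set of triples
$(\phi,\psi,c)$ with nondecreasing $\phi,\psi:I\to[0,1]$ and $c\in[0,2\sqrt r\,]$.
Put $M=1+r+b$ and, for a triple in $\mathcal K$,
$$
F_1(t)=\phi(t)\bigl(M+1-r-\phi(t)+r\psi(t-ch)\bigr),\qquad
F_2(t)=M\psi(t)+b\phi(t)(1-\psi(t)).
$$
Both expressions are nondecreasing in $\phi,\psi\in[0,1]$, vanish at $(0,0)$ and
equal $M$ at $(1,1)$. So $F_1,F_2$ are continuous nondecreasing functions from $I$
to $[0,M]$. Let $\tilde\phi$ and $\tilde\psi$ be the solutions of the linear
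equations
$$
-\tilde\phi''+c\tilde\phi'+M\tilde\phi=F_1,\qquad
-\tilde\psi''+c\tilde\psi'+M\tilde\psi=F_2
$$
under conditions (\ref{bc}), and set
$$
\tilde c=\min\bigl\{2\sqrt r,\ \max\{0,\ c+z(0)-\delta\}\bigr\}.
$$
By Lemma \ref{linear}, $(\phi,\psi,c)\mapsto(\tilde\phi,\tilde\psi,\tilde c)$ is a
continuous map of $\mathcal K$ into itself. By Lemma \ref{deriv}, the derivatives
$\tilde\phi',\tilde\psi'$ are uniformly bounded, so the image is relatively
compact. Schauder's theorem gives a fixed point. It solves (\ref{ode}),
(\ref{bc}), and the equality $\tilde c=c$ implies (\ref{alt}).

\claim{2} $c<2\sqrt r$, and hence $z(0)\leq\delta$.

\smallskip
Suppose that $c=2\sqrt r$ and put $y=z'-\sqrt r\,z$. By (\ref{key}),
$$
y'-\sqrt r\,y=z''-cz'+rz\geq r(z-\phi)\geq0,\qquad y(-L)=\sqrt r\,z(-L)\geq0 .
$$
Thus $y\geq0$, so that $z'\geq z$ on $I$. Then
$z(0)\leq e^{-L}z(L)<2e^{-L}<\delta$, contrary to (\ref{alt}).

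\claim{3} $c\geq1/(4A)$, and hence $z(0)=\delta$.

\smallskip
Integration of the second equation over $I$ gives
$b\int_I\phi(1-\psi)\,ds=c-\psi'(L)\leq c$. Also,
$$
\int_I\phi(s)\bigl(\psi(s)-\psi(s-ch)\bigr)ds\leq
\int_I\bigl(\psi(s)-\psi(s-ch)\bigr)ds\leq\int_{L-ch}^{L}\psi(s)\,ds\leq ch .
$$
Therefore, integrating the first equation from $-L$ to $t\in I$, we find that
$$
\phi'(t)+\int_{-L}^t\phi(1-\phi)\,ds
=c\phi(t)+r\int_{-L}^t\phi(s)\bigl(1-\psi(s-ch)\bigr)ds
\leq c+r\Bigl(\frac cb+ch\Bigr)=Ac .
$$
Both terms on the left are non-negative, so each is at most $Ac$. Since
$\phi(-L)\leq z(0)\leq\delta<1/2$ and $\phi(L)=1$,
$$
\frac1{12}=\int_{1/2}^1 s(1-s)\,ds\leq\int_I\phi(1-\phi)\phi'\,ds\leq(Ac)^2 .
$$
Thus $c\geq1/(4A)>0$, and (\ref{alt}) yields $z(0)=\delta$.

\claim{4} $z(t)\leq\delta e^{ct}$ for $t\in[-L,0]$.

\smallskip
On this interval $\psi\leq z(0)/\theta<\theta$. By (\ref{key}), the function
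$z'-cz$ is nondecreasing there, and it vanishes at $-L$. Hence $e^{-ct}z(t)$ is
nondecreasing on $[-L,0]$, which proves the claim and the theorem.
\end{proof}

\subsection{Limiting wavefront}

\begin{corollary}\label{exist}
System (\ref{pde}) has a wavefront with a speed $c\geq1/(4A)$.
\end{corollary}

\begin{proof}
Take the solutions $(\phi_j,\psi_j,c_j)$ of Theorem \ref{trunc} for a sequence
$L_j\to+\infty$. By Lemma \ref{deriv}, their first and second derivatives are
bounded uniformly in $j$. Along a subsequence, $c_j\to c\geq1/(4A)$ and
$(\phi_j,\psi_j)\to(\phi,\psi)$ in $C^1$ on compact sets, and then also in $C^2$
because of (\ref{ode}). The limit is a nondecreasing solution of (\ref{ode}) on
$\R$, with values in $[0,1]^2$, and it satisfies (\ref{tail}) for all $t\leq0$.
In particular, $(\phi,\psi)(-\infty)=(0,0)$.

If $\phi\equiv0$, then $\psi$ is a bounded solution of $\psi''=c\psi'$ on $\R$, and
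so is constant. This is impossible, as $z(-\infty)=0<z(0)$. Hence
$\phi(+\infty)>0$. By Lemma \ref{deriv}, $\phi'$ and $\psi'$ vanish at $+\infty$.
By (\ref{ode}), $\phi''$ and $\psi''$ then have limits there, which must be zero.
The second equation now gives $\psi(+\infty)=1$, and the first gives
$\phi(+\infty)=1$.
\end{proof}

\section{Proof of the main result}

\subsection{Shape and speed of an arbitrary wavefront}
In this subsection $(\phi,\psi)$ is any wavefront and $c\in\R$ is its speed. By
Lemma \ref{deriv}, $\phi'$ and $\psi'$ are bounded and vanish at $\pm\infty$. It is
convenient to write the first equation of (\ref{ode}) as
\begin{equation}\label{logi}
\phi''-c\phi'=\phi\,(\phi-a),\qquad a(t):=1-r+r\psi(t-ch)\leq1 .
\end{equation}

\begin{lemma}\label{shape}
We have $0<c<2$, and $\phi'>0$, $\psi'>0$, $0<\phi<\psi<1$ on $\R$.
\end{lemma}

\begin{proof}
Each of $\phi$ and $1-\psi$ is a non-negative, non-trivial solution of a linear
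homogeneous second order equation. Such a solution has no zeros, since any zero
would be double. Consequently, $(c\psi-\psi')'=b\phi(1-\psi)>0$, so $c\psi-\psi'$
increases strictly from $0$ to $c$. Thus
\begin{equation}\label{psic}
c>0,\qquad \psi'<c\psi .
\end{equation}
Moreover, $e^{-ct}\psi'$ is strictly decreasing and tends to $0$ at $+\infty$.
Hence $\psi'>0$ and $a'>0$.

As $\phi(-\infty)\leq\phi\leq\phi(+\infty)$, the derivative $\phi'$ cannot be
negative on a whole half-line. So Lemma \ref{mono} applies to (\ref{logi}) on a
family of intervals exhausting $\R$, and $\phi'\geq0$. At a zero of $\phi'$ we
would have $\phi''=0$ and $\phi'''\geq0$, whereas differentiation of (\ref{logi})
gives $\phi'''=-\phi a'<0$ there. Hence $\phi'>0$.

Next, $d=\phi-\psi$ vanishes at $\pm\infty$. Since $\psi(t-ch)\leq\psi(t)$,
$$
d''-cd'\geq\phi\,\bigl(d+(r-1+b)(1-\psi)\bigr)>\phi\,d .
$$
So $d$ cannot have a non-negative maximum, and $\phi<\psi$.

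Finally, $a<0$ near $-\infty$. By (\ref{logi}), $\phi'-c\phi$ increases there from
the limit $0$, so $\phi'>c\phi$ near $-\infty$. If $c\geq2$, then $y=\phi'-\phi$ is
positive near $-\infty$ and satisfies
$$
y'-y=(c-2)\phi'+\phi\,(\phi+1-a)>0\quad\text{on }\R.
$$
Then $y$ is unbounded, a contradiction. Thus $c<2$.
\end{proof}

\begin{lemma}\label{rates}
Let $\mu=\mu(c)$ be the positive root of $\mu^2+c\mu=b$. Then
$$
\phi(t)=O(e^{ct}),\quad \ln\psi(t)\sim ct\quad(t\to-\infty),\qquad\quad
\ln(1-\psi(t))\sim-\mu t\quad(t\to+\infty).
$$
\end{lemma}

\begin{proof}
Near $-\infty$ we have $\psi\leq\theta$, so by (\ref{key}) the function $z'-cz$ is
nondecreasing there, with limit $0$. Hence $z'\geq cz$, and both $\phi$ and $\psi$
are $O(e^{ct})$. On the other hand, (\ref{psic}) gives $\psi(t)\geq\psi(0)e^{ct}$
for $t\leq0$. This proves the first two relations.

For the third, it suffices to show that $p=\psi'/(1-\psi)$ tends to $\mu$ at
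$+\infty$. This function is positive and finite on $\R$, and
$p'=p^2+cp-b\phi$. Fix $\varepsilon\in(0,\mu)$. Since $\phi(+\infty)=1$, there are
$\kappa>0$ and $T$ such that, for $t\geq T$,
$$
p'\leq-\kappa\ \text{ if }\ p\leq\mu-\varepsilon,\qquad
p'\geq\kappa p^2\ \text{ if }\ p\geq\mu+\varepsilon .
$$
In the first case $p$ would reach $0$ in finite time, and in the second it would
blow up. So $|p-\mu|<\varepsilon$ for all $t\geq T$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
In view of Corollary \ref{exist} and Lemma \ref{shape}, only the uniqueness of the
speed remains. Suppose that $(\phi_i,\psi_i)$, $i=1,2$, are wavefronts with speeds
$0<c_1<c_2$, and let $a_i$ be the corresponding functions in (\ref{logi}). By
Lemma \ref{rates}, the inverse functions $\psi_i^{-1}:(0,1)\to\R$ satisfy
$$
\psi_i^{-1}(s)\sim\frac{\ln s}{c_i}\quad(s\to0^+),\qquad
\psi_i^{-1}(s)\sim\frac{|\ln(1-s)|}{\mu(c_i)}\quad(s\to1^-).
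$$
Since $c_1<c_2$ and $\mu(c_1)>\mu(c_2)$, the difference $\psi_1^{-1}-\psi_2^{-1}$
tends to $-\infty$ at both ends of $(0,1)$, and so attains its maximum. After a
translation of the first wavefront this maximum is $0$, that is,
$$
\psi_2\leq\psi_1\ \text{ on }\R,\qquad \psi_2(t_0)=\psi_1(t_0)\ \text{ for some }t_0 .
$$
Then $\psi_2(t-c_2h)\leq\psi_1(t-c_1h)$, so $a_2\leq a_1$.

We claim that $\phi_2\leq\phi_1$. Otherwise, let $(\alpha,\beta)$ be a maximal
interval, possibly unbounded, on which $\phi_2>\phi_1$. By (\ref{logi}), the
function $W=e^{-c_1t}(\phi_1\phi_2'-\phi_1'\phi_2)$ satisfies
$$
e^{c_1t}W'=(c_2-c_1)\phi_1\phi_2'+\phi_1\phi_2\,(\phi_2-\phi_1+a_1-a_2)>0
\quad\text{on }(\alpha,\beta).
$$
Hence $W(\alpha+)<W(\beta-)$. But $W(\alpha+)\geq0$. For finite $\alpha$ this holds
because $\phi_2=\phi_1$ and $\phi_2'\geq\phi_1'$ at $\alpha$. For $\alpha=-\infty$
it holds because $W\geq-e^{-c_1t}\phi_1'\phi_2=O(e^{(c_2-c_1)t})$ by Lemma
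\ref{rates}. Likewise $W(\beta-)\leq0$, because $\phi_2=\phi_1$ and
$\phi_2'\leq\phi_1'$ at a finite $\beta$, while $W(+\infty)=0$. This contradiction
proves the claim.

Now $\psi_1-\psi_2$ has a minimum at $t_0$, so $\psi_1'(t_0)=\psi_2'(t_0)$. At this
point the second equation of (\ref{ode}) gives
$$
0\leq\psi_1''-\psi_2''=(c_1-c_2)\psi_1'-b(\phi_1-\phi_2)(1-\psi_1)<0,
$$
which is absurd. Theorem \ref{main} is proved, together with the explicit bound
$c_\star\geq 1/(4(1+r/b+rh))$. \hfill$\square$

\appendix
\section{Three facts on scalar second order equations}

\begin{lemma}\label{deriv}
Let $J$ be a closed interval of length at least $1$, and let $y\in C^2(J,[0,1])$
satisfy $|y''-cy'|\leq K$. Then $|y'|\leq1+|c|+K$ and $|y''|\leq K+|c|(1+|c|+K)$.
If $J=\R$ and $y$ has a limit at $+\infty$ or $-\infty$, then $y'$ tends to $0$
there.
\end{lemma}

\begin{proof}
By the mean value theorem, each $t\in J$ is within distance $1$ of a point
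$\xi\in J$ with $|y'(\xi)|\leq1$. The bounds follow from
$y'(t)=y'(\xi)+c(y(t)-y(\xi))+\int_\xi^t(y''-cy')\,ds$. The last assertion follows
from Taylor's formula, which gives
$|y'(t)|\leq\varepsilon^{-1}|y(t+\varepsilon)-y(t)|+\varepsilon\sup|y''|$ for every
$\varepsilon>0$.
\end{proof}

\begin{lemma}\label{mono}
Let $y\in C^2[\alpha,\beta]$ satisfy $y''-cy'=g(t)(y-a(t))$, where $g>0$ and $a$ is
nondecreasing. If $y'(\alpha)\geq0$ and $y'(\beta)\geq0$, then $y'\geq0$ on
$[\alpha,\beta]$.
\end{lemma}

\begin{proof}
Otherwise there are $t_1<t_2$ with $y'(t_1)=y'(t_2)=0$ and $y'<0$ on $(t_1,t_2)$.
Then $y''(t_1)\leq0\leq y''(t_2)$, so $y(t_1)\leq a(t_1)\leq a(t_2)\leq y(t_2)$,
although $y$ decreases strictly on $[t_1,t_2]$.
\end{proof}

\begin{lemma}\label{linear}
Let $c\geq0$, $M>0$, and let $F:[-L,L]\to[0,M]$ be continuous and nondecreasing.
Then the equation $-y''+cy'+My=F$ has a unique solution satisfying (\ref{bc}). This
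solution is nondecreasing, takes values in $[0,1]$, and depends continuously on
$(c,F)$ in the uniform norm.
\end{lemma}

\begin{proof}
We first note that the inequalities
$$
-y''+cy'+My\geq0,\qquad y'(-L)\leq cy(-L),\qquad y(L)\geq0
$$
imply $y\geq0$. Indeed, a negative minimum cannot be at $L$, and if it is at $-L$,
then $0\leq y'(-L)\leq cy(-L)\leq0$. So in every case $y'=0$, $y''\geq0$ and $y<0$
at the minimum, which contradicts the first inequality.

It follows that the homogeneous boundary value problem has only the zero solution.
Variation of constants then gives existence, uniqueness and continuous dependence.
Applying the same principle to $y$ and to $1-y$, we get $0\leq y\leq1$. Hence
$y'(-L)=cy(-L)\geq0$ and $y'(L)\geq0$, and Lemma \ref{mono} with $g=M$, $a=F/M$
shows that $y'\geq0$.
\end{proof}

\end{document}
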